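\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\nc}{\newcommand}
\nc{\bC}{\mathbb C}\nc{\bR}{\mathbb R}\nc{\bP}{\mathbb P}
\nc{\cG}{\mathcal G}\nc{\hG}{\widehat{\mathcal G}}
\nc{\hB}{\widehat B}\nc{\hN}{\widehat N}\nc{\hP}{\widehat P}
\nc{\cN}{\mathcal N}\nc{\cF}{\mathcal F}\nc{\cL}{\mathcal L}\nc{\cM}{\mathcal M}
\nc{\Fl}{\mathcal F\ell}\nc{\Ad}{\mathrm{Ad}}\nc{\Hom}{\mathrm{Hom}}
\nc{\Loc}{\mathrm{Loc}}\nc{\GL}{\mathrm{GL}}\nc{\sH}{\mathsf H}
\nc{\bs}{\backslash}\nc{\ol}{\overline}\nc{\fib}{\mathrm{fib}}

\begin{document}
\title{Matsuki equivalence for loop groups and Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Matsuki duality for loop groups reverses closure relations and lifts to an equivalence of equivariant derived categories. The results hold at every parahoric level, extend to all symmetrizable Kac--Moody groups, and apply to almost split as well as almost compact real forms. The proof is a reduction to finite dimensional Levi subgroups.
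\end{abstract}

\tableofcontents

\section{Introduction}
Let $G$ be a complex connected reductive group, $G_\bR$ a real form and $K$ the associated symmetric subgroup. Classical Matsuki duality has three parts. The orbits of $K$ and of $G_\bR$ on a flag variety are in bijection \cite{M1}, the bijection reverses closure relations \cite{M2}, and it lifts to an equivalence of equivariant derived categories \cite{MUV}. Chen and Yi \cite{CY3} recently established the first part for spherical and Iwahori orbits of loop groups.

In this paper we prove all three parts for loop groups and for symmetrizable Kac--Moody groups, for every parabolic subgroup of finite type. We also obtain a second duality, which for loop groups concerns the orbits of $G_\bR(\bR(\!(t)\!))$ on complex affine flag varieties.

\subsection{Main results}
\subsubsection{}
Let $\cG\subset\hG$ be one of the following pairs.
\begin{itemize}
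\item[(L)] The loop groups $G[t,t^{-1}]\subset G(\bC(\!(t)\!))$ of a connected reductive group $G$.
\item[(KM)] A minimal complex Kac--Moody group of symmetrizable type, inside its completion along the positive roots.
\end{itemize}
Let $\eta_c$ be the compact conjugation of $\cG$ and $U=\cG^{\eta_c}$. Let $\theta$ be a holomorphic or antiholomorphic involution which commutes with $\eta_c$ and preserves the conjugacy class of the positive Borel subgroup (see \S\ref{ss:inv}). Put $\eta=\theta\eta_c$. Fix a central element $c$ in the compact maximal torus, and set
\[
X=\{x\in\hG\mid x\theta(x)=c\},\qquad Y=\{y\in\cG\mid y\eta(y)=c\},\qquad Z=X\cap Y\subset U.
\]
The groups $\hG$, $\cG$, $U$ act on $X$, $Y$, $Z$ by twisted conjugation. For a set $J$ of simple reflections of finite type, let $\hP_J\subset\hG$ be the standard parabolic (or parahoric) subgroup. Put $P_J=\hP_J\cap\cG$, and let $U_J=\hP_J\cap U$, a compact Lie group.

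\begin{thm}\label{main1}
There is a bijection $X_a\leftrightarrow Y_a$ between $\hP_J$-orbits on $X$ and $P_J$-orbits on $Y$ with the following properties.
\begin{itemize}
\item[(i)] $X_b\subset\ol{X_a}\iff Y_a\subset\ol{Y_b}\iff X_a\cap Y_b\neq\emptyset$.
\item[(ii)] $a=b\iff X_a\cap Y_b$ is a single $U_J$-orbit $\iff X_a\cap Y_b$ is nonempty and compact.
\end{itemize}
\end{thm}

\begin{thm}\label{main2}
There is a bijection $Q_a\leftrightarrow S_a$ between $\hG^\theta$-orbits and $\cG^\eta$-orbits on the flag variety $\Fl_J=\hP_J\bs\hG$ with the following properties.
\begin{itemize}
\item[(i)] $Q_b\subset\ol{Q_a}\iff S_a\subset\ol{S_b}\iff Q_a\cap S_b\ne\emptyset$.
\item[(ii)] $a=b$ if and only if $Q_a\cap S_b$ is a single $U^\theta$-orbit.
\end{itemize}
\end{thm}

The setting of \cite{CY3} is case (L), with $\theta(\gamma)(t)=\theta_0(\gamma(\epsilon t))$ for a holomorphic involution $\theta_0$ of $G$ and a sign $\epsilon$, and with $\hP_J$ equal to $G(\bC[\![t]\!])$ or an Iwahori subgroup. By (ii), our bijections agree there with those of \cite[Theorems 1 and 2]{CY3}.

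\subsection{Derived equivalences}
Consider the maps of topological quotient stacks
\[
\hP_J\bs X\xleftarrow{\ p\ }U_J\bs Z\xrightarrow{\ q\ }P_J\bs Y,
\]
and the inclusions $i_a:X_a\to X$ and $j_a:Y_a\to Y$. Local systems are equivariant, complex and of finite rank. Let $D_c(\hP_J\bs X)$ be the part of the equivariant derived category generated, under shifts and cones, by the extensions $i_{a!}\cL$ of local systems. Let $D_*(P_J\bs Y)$ be generated in the same way by the $j_{a*}\cL$.

\begin{thm}\label{main3}
The functor $\Upsilon_J=q_*p^*$ is an equivalence
\[
D_c(\hP_J\bs X)\simeq D_*(P_J\bs Y).
\]
It commutes with pullback and pushforward under change of $J$. For each $a$ there are an integer $d_a$ and an equivalence $\cL\mapsto\cL'$ from local systems on $X_a$ to local systems on $Y_a$ such that
\[
\Upsilon_J(i_{a!}\cL)\cong j_{a*}\cL'[-d_a].
\]
\end{thm}

In the setting of \cite{CY3}, the quotient $P_J\bs Y$ uniformizes $G_\bR$-bundles on the real or twistor projective line \cite[\S5.2]{CY3}. So Theorem \ref{main3} relates sheaves on loop symmetric spaces to sheaves on the moduli of such bundles.

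\subsection{Earlier work}
For the affine Grassmannian with $\epsilon=1$, the order reversing bijection is due to Nadler \cite{N}, and its lift to sheaves is due to Chen and Nadler \cite{CN}. For a product of two groups with the swapping involution, Theorem \ref{main3} is a form of the Radon transform of \cite{BBM,Y}.

For the involutions considered in \cite{CY3}, that paper announces the characterization by single orbits and a derived equivalence, to be proved by Morse theory in a work of Chen, Nadler and Yi. That work is still listed as forthcoming in \cite{C}, where the equivalence is used in an approach to geometric Langlands on the twistor line. The formulation of those statements belongs to these authors. To our knowledge no proof has appeared, and the extensions to arbitrary parahorics, to Kac--Moody groups and to antiholomorphic $\theta$ are new.

Our parametrization of Borel orbits follows Springer \cite{Sp} and \cite{CY3}; for Kac--Moody versions of Springer's argument see \cite{KW,GHM}. Induction along simple reflections is the method of \cite{LV,RS}, used for loop spaces in \cite{CY1,CY2}. The use of invertible intertwining functors is modeled on \cite{BBM,Y}.

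The observation that drives the proof is the following. Descending along complex simple roots moves every Borel orbit into a parabolic orbit which is closed in $X$ and whose dual is open in $Y$. On such a pair, $\Upsilon$ is the functor of \cite{MUV} for a finite dimensional Levi subgroup, and $\Upsilon$ commutes with the intertwining functors that undo the descent.

\begin{rem}
We define sheaves on $\hP_J\bs X$ topologically (\S\ref{ss:sheaves}). We do not carry out a comparison with the formalism of placid stacks used in \cite{CY1,C}, and we do not construct a Morse flow.
\end{rem}

\subsection{Organization}
Section \ref{s:groups} fixes the group data and states the classical theorem. Section \ref{s:para} parametrizes Borel orbits and sets up the reduction to Levi subgroups. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{s:orbits}, and Theorem \ref{main3} in Section \ref{s:sheaves}. Section \ref{s:ex} gives examples.

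\section{Loop groups and Kac--Moody groups}\label{s:groups}
\subsection{Group data}
In case (L), fix a compact conjugation $\eta_{c,0}$ of $G$ and a maximal torus $T$ stable under it. Put $\eta_c(\gamma)(t)=\eta_{c,0}(\gamma(\bar t^{-1}))$ and $\cN=N_G(T)\ltimes t^{X_*(T)}$, and let $\hB\supset T$ be a standard Iwahori subgroup. Roots will mean affine roots. In case (KM), let $T$, $\cN$ and $\hB$ be the standard torus, monomial subgroup and positive Borel subgroup. Roots will mean real roots.

In both cases $\cN/T=W\rtimes\Omega$, where $(W,S)$ is a Coxeter system and $\Omega$ consists of the elements of length zero. Write
\[
\hB=T\ltimes\hN,\qquad B=\hB\cap\cG=T\ltimes N,\qquad B^-=\eta_c(B)=T\ltimes N^-,
\]
and let $N_\alpha$ be the root subgroups. Put $T_c=T\cap U$ and $\cN_c=\cN\cap U$. Then $T=A\times T_c$ and $\cN=A\rtimes\cN_c$, with $A$ a real vector group. For $s\in S$ we fix a lift $\dot s\in\cN_c\cap U_s$. A subset $J\subset S$ is of finite type if it generates a finite group $W_J$.

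The groups $\cG$ and $\hG$ are the complex points of affine group ind-schemes. Each is given the colimit of the classical topologies; on $\cG$ this is the Kac--Peterson topology. Products are taken in compactly generated spaces. We use the following standard facts. See \cite[Ch.~8]{PS} for (L), and \cite{KP1,KP2}, \cite[Ch.~V--VII]{Ku}, \cite{Ma} for (KM).

\begin{itemize}
\item[(G1)] One has $\hG=\bigsqcup_{n\in\cN}\hN n\hN$ and $\cG=\bigsqcup_{n\in\cN}NnN^-$. On each cell $\hB w\hB$ or $BwB^-$, the three factors can be chosen continuously. The boundary of $\hB w\hB$ is a finite union of cells of smaller length.
\item[(G2)] There are Levi decompositions $\hP_J=L_J\ltimes\hN_J$ and $P_J=L_J\ltimes N_J$, where $L_J$ is connected reductive with compact form $U_J$. The subgroup $\hP_J$ is closed. With $N_J^-=\eta_c(N_J)$, multiplication $N_J\times L_J\times N_J^-\to\cG$ is an open embedding.
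\item[(G3)] For $n\in\cN$, the groups $\hN_J$ and $\hN\cap n\hN n^{-1}$ are pro-unipotent. For $J,J'$ of finite type, $P_J\cap n\eta_c(P_{J'})n^{-1}$ is a finite dimensional algebraic group. Its subgroup $N\cap nN^-n^{-1}$, for $J=J'=\emptyset$, is unipotent.
\item[(G4)] One has $\Fl_J=\hP_J\bs\hG=P_J\bs\cG=U_J\bs U$, and the topology of $\Fl_J$ is the quotient topology from either $\hG$ or $\cG$.
\end{itemize}
We write
\[
\cF_J=\hB\bs\hP_J=B\bs P_J=T_c\bs U_J
\]
for the flag manifold of $L_J$. In a unipotent or pro-unipotent group, the real powers $m^r$ are continuous in $(m,r)$ and commute with continuous automorphisms. In particular the fixed group of such an automorphism is contractible.

\subsection{Involutions}\label{ss:inv}
Let $\theta$ be a holomorphic or antiholomorphic involution of the ind-groups $\cG\subset\hG$. We assume that it commutes with $\eta_c$, preserves $T$ and $\cN$, induces an automorphism of the root system, and satisfies $\theta(\hB)=n_0\hB n_0^{-1}$ for some $n_0\in\cN_c$. Then $\eta(B)=n_0B^-n_0^{-1}$. If $\theta$ is holomorphic, $\cG^\eta$ is an almost compact real form. If $\theta$ is antiholomorphic, $\hG^\theta$ is an almost split real form.

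Let $\sigma$ be $\theta$ on $X$ and $\eta$ on $Y$. The action is $g\cdot x=gx\sigma(g)^{-1}$. The map $\sigma_x=\Ad_x\circ\sigma$ is an involution, and its fixed group is the stabilizer of $x$. We have $Z=X\cap U=Y\cap U$, and the two actions of $U$ on $Z$ agree. We give $Z$ the topology induced from $\cG$, so that its inclusions into $X$ and $Y$ are continuous.

\subsection{The finite dimensional theorem}
Let $L$ be a connected complex reductive group with a compact conjugation $\eta_c$ and a commuting involution $\theta$, holomorphic or antiholomorphic. Put $K=L^\theta$, $R=L^{\theta\eta_c}$ and $K_c=K\cap R$. One of $K,R$ is a complex symmetric subgroup and the other is the associated real form. In the flag manifold $\cF$, let $\cF_c$ be the set of Borel subgroups containing a maximal torus stable under $\theta$ and $\eta_c$.

\begin{thm}[\cite{M1,M2,MUV}]\label{classical}\mbox{}
\begin{itemize}
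\item[(i)] The set $\cF_c$ is a finite union of $K_c$-orbits. Each $K$-orbit and each $R$-orbit meets it in exactly one $K_c$-orbit. Write $Q_v$ and $S_v$ for the orbits through the $K_c$-orbit $v$.
\item[(ii)] $Q_w\subset\ol{Q_v}\iff S_v\subset\ol{S_w}\iff Q_v\cap S_w\neq\emptyset$. Moreover $Q_v\cap S_v=v$, and $Q_v\cap S_w$ is nonempty and compact only if $v=w$.
\item[(iii)] For the maps $\cF/K\xleftarrow{p}\cF/K_c\xrightarrow{q}\cF/R$, the functor $q_*p^*$ is an equivalence $D^b_c(\cF/K)\simeq D^b_c(\cF/R)$. Up to a shift depending only on $v$, it identifies $!$-extensions of local systems on $Q_v$ with $*$-extensions of local systems on $S_v$.
\end{itemize}
\end{thm}

The theorem is often stated for connected semisimple groups with $K$ complex. The form above follows from that case. Indeed, pass to the identity components of the fixed groups in the derived group of $L$. Each orbit splits into finitely many open and closed orbits, permuted transitively by $K_c$. The spaces $K/K_c$ and $R/K_c$ change only by central vector groups, which act trivially on $\cF$. So the forgetful functors, which are conservative, commute with $q_*p^*$ and with its left adjoint.

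Parts (i) and (ii) are symmetric in $K$ and $R$. To exchange $K$ and $R$ in (iii), conjugate the inverse equivalence by Verdier duality. The result is $p_*q^*$, up to a shift and a character of $\pi_0(K_c)=\pi_0(K)=\pi_0(R)$.

\section{Orbits parametrization}\label{s:para}
\subsection{Borel orbits}
Let $V$ be the set of $T_c$-orbits on $Z\cap\cN_c$, and write $C_v$ for the orbit $v\in V$. For $z\in C_v$ define an involution $\vartheta=\vartheta_z$ of the roots by $\theta_z(N_\alpha)=N_{\vartheta\alpha}$. Then $\eta_z(N_\alpha)=N_{-\vartheta\alpha}$. Put
\[
\ell(v)=\#\{\alpha>0\mid\vartheta\alpha<0\},
\]
which is the length of the image of $zn_0$ in $W\rtimes\Omega$. By a cell we now mean a set $\hB w\theta(\hB)$ or $Bw\eta(B)$. These are right translates of the cells in (G1).

\begin{prop}\label{p:para}
The assignments $v\mapsto X_v=\hB\cdot C_v$ and $v\mapsto Y_v=B\cdot C_v$ are bijections from $V$ onto the sets of orbits. Each cell contains finitely many orbits, and they are open in the intersection of the cell with $X$ or $Y$. The orbit maps have local sections. The boundary of $X_v$ is a finite union of orbits of smaller length.
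\end{prop}
\begin{proof}
Let $(\sigma,M)$ be $(\theta,\hN)$ or $(\eta,N)$. By (G1), write $x=m_1nm_2$ with $m_1\in M$, $m_2\in\sigma(M)$ and a unique $n\in\cN$. The equation $x=c\,\sigma(x)^{-1}$ and the uniqueness of $n$ give $n\sigma(n)=c$. Put $m=\sigma(m_2)m_1\in M$, so that $\sigma(m_2)\cdot x=mn$. The equation for $mn$ reads $\sigma_n(m)=m^{-1}$. Hence $m$ lies in the group $M\cap\sigma_n(M)$, which is unipotent or pro-unipotent by (G3), and $mn=m^{1/2}\cdot n$.

Write $n=az$ with $a\in A$ and $z\in\cN_c$. Then $z\sigma(z)=c$ and $\sigma_z(a)=a^{-1}$, so $n=a^{1/2}\cdot z$. The map $x\mapsto z$ is $AM$-invariant, $T_c$-equivariant, and the identity on $Z\cap\cN_c$. This proves the bijections.

All choices above are continuous on a cell, which gives the local sections. The $T_c$-orbits on $Z\cap T_cz$ correspond to the components of the compact group $\{t\in T_c\mid t\sigma_z(t)=1\}$. So they are open and finite in number. The last assertion now follows from (G1).
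\end{proof}

Fix $x\in X$ and $J$. The nonempty sets $\{T_cu\in\cF_J\mid u\cdot x\in X_w\}$ will be called the \emph{$X$-pieces} through $x$, and $w$ the \emph{label} of the piece. They are the orbits of the stabilizer of $x$ in $\hP_J$. Up to an automorphism of $\cF_J$, they depend only on $\hP_J\cdot x$. We define $Y$-pieces in the same way. A point of $Z$ gives both partitions of $\cF_J$.

Suppose that $z\in Z\cap\cN_c$ and $\theta_z(L_J)=L_J$. We apply Theorem \ref{classical} to $(L_J,\theta_z)$. The point $T_cu$ is the Borel subgroup $u^{-1}(B\cap L_J)u$, whose only $\eta_c$-stable maximal torus is $u^{-1}Tu$. Therefore
\begin{equation}\label{core}
T_cu\in\cF_c\iff u\cdot z\in\cN_c .
\end{equation}
Every $K$-orbit lies in an $X$-piece through $z$, and every $R$-orbit lies in a $Y$-piece. By \eqref{core}, dual orbits receive the same label in $V$.

\subsection{Simple reflections}
Let $s\in S$, with simple root $\alpha$. We identify $\cF_s$ with $\bP^1$ so that $0=T_c$ and $\infty=T_c\dot s$. We call $\cF_s$ with its partitions the \emph{sphere} through the given point.

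\begin{lem}\label{l:rank1}
Let $z\in C_v$.
\begin{itemize}
\item[(i)] The orbits $\hP_s\cdot z$ and $P_s\cdot z$ contain the same set $[v]_s$ of labels, and $C_w\subset U_s\cdot z$ for every $w\in[v]_s$.
\item[(ii)] If $\vartheta\alpha\ne\pm\alpha$, then $[v]_s=\{v',v''\}$ with $\ell(v'')=\ell(v')+2$, and $v=v''$ exactly when $\vartheta\alpha<0$. On the sphere through a point of $C_{v'}$, the pieces are
\[
X_{v'}:\{0\},\qquad X_{v''}:\bP^1\setminus\{0\},\qquad Y_{v'}:\bP^1\setminus\{\infty\},\qquad Y_{v''}:\{\infty\}.
\]
\item[(iii)] If the $Y$-piece with label $w$ is a single point, then $X_{w'}\subset\ol{X_w}$ for some $w'\in[w]_s$ different from $w$.
\end{itemize}
\end{lem}
\begin{proof}
Suppose that $\vartheta\alpha\neq\pm\alpha$. Replacing $z$ by $\dot s\cdot z$ replaces $\vartheta$ by $s\vartheta s$ and changes the sign of $\vartheta\alpha$. So we may assume $\vartheta\alpha>0$, and then $\dot s\cdot z$ has length $\ell(v)+2$.

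Let $g\in N_\alpha$. Both $g$ and $\theta_z(g)$ lie in the pro-unipotent group $\hN\cap\theta_z(\hN)$. Put $m=g\theta_z(g)^{-1}$. Then $\theta_z(m)=m^{-1}$, so $m^{-1/2}g$ is fixed by $\theta_z$. Its image in $L_s$ is $g^{1/2}$, because $\theta_z(g)\in\hN_s$. Thus the stabilizer of $z$ has an orbit containing $\bP^1\setminus\{0\}$. The points $0$ and $\infty$ have different labels, and this determines the $X$-pieces.

The involution $\eta_{\dot s\cdot z}$ takes $N_\alpha$ to $N_{s\vartheta\alpha}$, and $s\vartheta\alpha$ is positive and different from $\alpha$. The same argument in the unipotent group $N\cap\eta_{\dot s\cdot z}(N)$ determines the $Y$-pieces. This proves (ii), and also (i) and (iii) in this case.

Suppose that $\vartheta\alpha=\pm\alpha$, so that $\theta_z$ preserves $L_s$. By Theorem \ref{classical}(i) and \eqref{core}, both sets of labels consist of the labels of the points of $(U_s\cdot z)\cap\cN_c$. This gives (i). A one-point $Y$-piece is an $R$-orbit in the closure of another $R$-orbit, whose label $w'$ differs from $w$. Theorem \ref{classical}(ii) then gives (iii).
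\end{proof}

We write $w\sim_sv$ if $w\in[v]_s$. We call $s$ a \emph{complex descent} of $v$ if $\vartheta\alpha<0$ and $\vartheta\alpha\ne-\alpha$. In that case $v'$ will denote the other element of $[v]_s$.

\subsection{Reduction to Levi subgroups}
\begin{prop}\label{p:levi}
Suppose that $v$ has no complex descent, and let $z\in C_v$. Let $J$ be the set of simple reflections whose root satisfies $\vartheta\alpha=-\alpha$. Then $J$ is of finite type and $\theta_z$ preserves $L_J$ and $\hP_J$. With $K,R,K_c$ attached to $(L_J,\theta_z)$, the following hold.
\begin{itemize}
\item[(i)] The orbit $\hP_J\cdot z$ is closed in $X$, and $\hB\bs(\hP_J\cdot z)\cong\cF_J/(K\ltimes\hN_J^{\theta_z})$.
\item[(ii)] The orbit $P_J\cdot z$ is open in $Y$, and $B\bs(P_J\cdot z)\cong\cF_J/R$.
\item[(iii)] $Z\cap(\hP_J\cdot z)=U_J\cdot z$, and $T_c\bs(U_J\cdot z)\cong\cF_J/K_c$.
\end{itemize}
The isomorphisms are isomorphisms of topological stacks. The orbits in (i) and (ii) contain the same set of labels.
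\end{prop}
\begin{proof}
The involution $\vartheta$ acts by $-1$ on the root subsystem generated by $J$. Since $\ell(v)$ is finite, so is this subsystem. Let $w_J$ be the longest element of $W_J$. If $\beta$ is a simple root outside $J$, then $\vartheta\beta$ is positive and lies outside the subsystem. Hence $w_J\vartheta$ sends all simple roots to positive roots, and $\theta_z(\hB)=w_J\hB w_J^{-1}$. It follows that $\theta_z$ preserves $L_J$, $\hP_J$ and $\hN_J$, while $\eta_z$ preserves $L_J$ and exchanges $N_J$ with $N_J^-$.

For $\sigma=\theta,\eta$, put $\Lambda_\sigma=\{l\in L_J\mid l\sigma_z(l)=1\}$. The orbit maps for the twisted action of $L_J$ on $\Lambda_\sigma$ are submersions. So the orbits are open and closed, and these maps have local sections.

A point of the closed set $X\cap\hP_Jz$ has the form $mlz$ with $m\in\hN_J$, $l\in\Lambda_\theta$ and $\theta_{lz}(m)=m^{-1}$. It equals $m^{1/2}\cdot(lz)$. Thus $\hP_J\cdot z$ is the inverse image of the orbit of $1\in\Lambda_\theta$, and its orbit map has local sections. The stabilizer of $z$ is $K\ltimes\hN_J^{\theta_z}$. This proves (i).

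By (G2), the set $Y\cap N_JL_JN_J^-z$ is open in $Y$. By uniqueness of the factorization, its points are the elements $ml\eta_z(m)^{-1}z=m\cdot(lz)$ with $m\in N_J$ and $l\in\Lambda_\eta$. So it is homeomorphic to $N_J\times\Lambda_\eta$, which proves (ii).

A point of $Z\cap(\hP_J\cdot z)$ is $uz$ with $u\in U_J$ and $u=l\theta_z(l)^{-1}$ for some $l\in L_J$. Write the polar decomposition $l=ke^\xi$. Uniqueness of the polar decomposition in $l=u\theta_z(l)$ gives $u=k\theta_z(k)^{-1}$. This proves (iii). The assertion on labels follows from \eqref{core}.
\end{proof}

\section{Matsuki duality for orbits}\label{s:orbits}
\subsection{Borel orbits}
For $v\in V$ define
\[
I_1(v)=\{w\mid X_w\subset\ol{X_v}\},\quad I_2(v)=\{w\mid Y_v\subset\ol{Y_w}\},\quad I_3(v)=\{w\mid X_v\cap Y_w\ne\emptyset\}.
\]

\begin{prop}\label{p:order}
These three sets are equal to one set $I(v)$, and $\bigcup_{w\in I(v)}Y_w$ is open. If $s$ is a complex descent of $v$, then $I(v)=\bigcup_{w\in I(v')}[w]_s$.
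\end{prop}
\begin{proof}
We use induction on $\ell(v)$. Suppose that $v$ has no complex descent. Parts (i), (ii), (iii) of Proposition \ref{p:levi} show respectively that $I_1(v)$, $I_2(v)$, $I_3(v)$ consist of labels occurring in $\cF_J$, and that they can be computed there. So Theorem \ref{classical} applies.

Now let $s$ be a complex descent, and put $I=\bigcup_{w\in I(v')}[w]_s$. Since $U_s$ is compact, the $U_s$-saturation of a closed set is closed. For a set stable under the Borel subgroup, it is also the saturation under the parabolic subgroup.

\emph{The set $I_1$.} By Lemma \ref{l:rank1}(ii), $X_v$ is dense in $U_s\cdot X_{v'}$. Hence $\ol{X_v}=U_s\cdot\ol{X_{v'}}$ and $I_1(v)=I$.

\emph{The set $I_2$.} The set $\bigcup_{w\in I}Y_w=U_s\cdot\bigcup_{w\in I(v')}Y_w$ is open and contains $Y_v$. So $I_2(v)\subset I$. Conversely, let $w\sim_sw'$ with $w'\in I(v')$. The closed set $U_s\cdot\ol{Y_w}$ contains $Y_{w'}$, hence $Y_{v'}$. So $\ol{Y_w}$ contains $Y_v$ or $Y_{v'}$. As $Y_v\subset\ol{Y_{v'}}$, we get $w\in I_2(v)$.

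\emph{The set $I_3$.} The sphere through a point of $X_v\cap Y_w$ has a point in $X_{v'}$. So $I_3(v)\subset I$. Conversely, let $w\sim_sw'$ with $w'\in I(v')$, and choose $w'\neq w$ if possible. Take $x\in X_{v'}\cap Y_{w'}$. On the sphere through $x$, every point other than $0$ lies in $X_v$. So it suffices to find a point other than $0$ in the $Y$-piece labelled $w$. This fails only if $w'=w$ and the piece is a single point. In that case Lemma \ref{l:rank1}(iii) provides an element of $[w]_s\setminus\{w\}$ in $I_1(w)\subset I(v')$, contrary to the choice of $w'$.
\end{proof}

Write $w\le v$ for $w\in I(v)$. By Proposition \ref{p:para}, this is a partial order and each $I(v)$ is finite.

\begin{prop}\label{p:core}
We have $X_v\cap Y_v=C_v$. If $X_v\cap Y_w$ is nonempty and compact, then $v=w$.
\end{prop}
\begin{proof}
We again use induction on $\ell(v)$. If $v$ has no complex descent, apply Proposition \ref{p:levi} and Theorem \ref{classical}(ii). Otherwise let $s$ be a complex descent.

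Let $x\in X_v\cap Y_v$. On the sphere through $x$, the only point in $Y_v$ is $0$. The unique point in $X_{v'}$ is not $0$, so it lies in $X_{v'}\cap Y_{v'}=C_{v'}$. Applying Lemma \ref{l:rank1}(ii) at that point gives $x\in\dot s\cdot C_{v'}=C_v$.

Suppose that $E=X_v\cap Y_w$ is nonempty and compact. Since $X_{v'}$ is closed in $X_v\cup X_{v'}$, the nonempty set $E_1=(U_s\cdot E)\cap X_{v'}$ is compact. Let $w'$ be maximal among the labels with $E_1\cap Y_{w'}\neq\emptyset$. Then $w'\sim_sw$, and $E_1\cap Y_{w'}=E_1\cap\ol{Y_{w'}}$ is compact.

We claim that $E_1\cap Y_{w'}=X_{v'}\cap Y_{w'}$. It suffices to show that the sphere through any point of $X_{v'}\cap Y_{w'}$ has a point in $Y_w$ other than $0$. This is clear if $w'\neq w$. If $w'=w$, the sphere through a point of $E_1\cap Y_w$ shows that the $Y$-piece labelled $w$ has at least two points. This proves the claim.

By induction $w'=v'$, so $w\in\{v,v'\}$. If $w=v'$, then $E$ meets the sphere through a point of $C_{v'}$ in $\bP^1\setminus\{0,\infty\}$, and so it is not closed. Hence $w=v$.
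\end{proof}

\subsection{Parabolic orbits}
\begin{proof}[Proof of Theorem \ref{main1}]
The group $\hP_J$ is generated by $\hB$ and the $\hP_s$ with $s\in J$, and similarly for $P_J$. By Lemma \ref{l:rank1}(i), the orbits on both sides are therefore indexed by the classes $a\subset V$ of the equivalence relation generated by the $\sim_s$, $s\in J$. We have
\[
X_a=\bigcup_{v\in a}X_v,\qquad Y_a=\bigcup_{v\in a}Y_v.
\]
Each class is finite, as $X_a$ meets finitely many cells. By Proposition \ref{p:order}, each condition in (i) says that $w\le v$ for some $v\in a$ and $w\in b$. This proves (i).

Let $m$ be a maximal element of $a$ and let $x\in X_a\cap Y_a$. Choose $u\in U_J$ with $u\cdot x\in Y_m$. Then $u\cdot x\in X_v$ for some $v\in a$, and $m\le v$. So $v=m$ and $u\cdot x\in C_m$. Thus $X_a\cap Y_a=U_J\cdot C_m$ is a single orbit, and it is compact.

Finally, let $X_a\cap Y_b$ be nonempty and compact. Among the pairs $(v,w)\in a\times b$ with $w\le v$, choose one for which no other such pair $(v_1,w_1)$ has $v_1\le v$ and $w_1\ge w$. Then
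\[
X_v\cap Y_w=X_a\cap Y_b\cap\ol{X_v}\cap\ol{Y_w}
\]
is nonempty and compact. By Proposition \ref{p:core}, $v=w$, and so $a=b$.
\end{proof}

The relation in Theorem \ref{main1}(i) is antisymmetric, as one sees from a maximal element of $a\cup b$. It follows that all $X_a$ and $Y_a$ are locally closed. Each of them contains an open Borel orbit, so by Proposition \ref{p:para} and homogeneity their orbit maps have local sections.

\subsection{Flag varieties}
The following is an analogue of the comparison of Cartan and Galois cohomology in \cite{AT}.

\begin{lem}\label{l:H1}
The inclusions induce bijections of orbit sets $\hG\bs X\leftarrow U\bs Z\to\cG\bs Y$.
\end{lem}
\begin{proof}
Let $\approx$ be the equivalence relation on $V$ generated by all $\sim_s$ and by the action of $\Omega$, through lifts to $\cN_c$. These lifts normalize $\hB$ and $B$. Together with the Borel and minimal parabolic subgroups, they generate $\hG$ and $\cG$. So both outer sets are identified with $V/\!\approx$.

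By Lemma \ref{l:rank1}(i), the $C_v$ in one class lie in one $U$-orbit. It remains to see that each $x\in Z\cap X_v$ is $U$-conjugate to a point of $\cN_c$. If $s$ is a complex descent of $v$, then $U_s\cdot x$ meets $X_{v'}$, and we use induction. Otherwise Proposition \ref{p:levi}(iii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $c=1$. The map $g\mapsto g\cdot1$ identifies $\hG^\theta$-orbits on $\Fl_J$ with $\hP_J$-orbits in $\hG\cdot1$, and $\cG^\eta$-orbits with $P_J$-orbits in $\cG\cdot1$. By Lemma \ref{l:H1} these have the same labels, and $Z\cap(\hG\cdot1)=U\cdot1$. Since $\Fl_J=U_J\bs U$, the $U^\theta$-orbits in $Q_a\cap S_b$ correspond bijectively to the $U_J$-orbits in $X_a\cap Y_b$. This gives (ii) and the criterion for nonempty intersection.

For the closure relations we may assume $J=\emptyset$, as in the proof of Theorem \ref{main1}. By (G4), we can compute closures on the inverse images $\widetilde X_v\subset\hG$ and $\widetilde Y_v\subset\cG$ of $X_v$ and $Y_v$. By continuity, each of the relations
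\[
\widetilde X_w\subset\ol{\widetilde X_v},\qquad \widetilde Y_v\subset\ol{\widetilde Y_w}
\]
implies $w\le v$.

For the converse, repeat the proof in Proposition \ref{p:order} that $I(v)\subset I_1(v)\cap I_2(v)$, with left translation in place of twisted conjugation. That argument uses two facts. The first is that $U_s$-saturations of closed sets are closed, which remains true. The second is that closure relations in a finite dimensional flag manifold through $z\in Z\cap\cN_c$ imply the corresponding closure relations of orbits. Writing $z=g\cdot1$ with $g\in U$, this now follows from the continuity of $l\mapsto lg$ on the Levi subgroup.
\end{proof}

\section{Derived equivalences}\label{s:sheaves}
\subsection{Sheaves}\label{ss:sheaves}
For a space $M$, let $D(M)$ be the stable $\infty$-category of sheaves of complexes of $\bC$-vector spaces. If a topological group $H$ acts on $M$, put
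\[
D(H\bs M)=\lim_{[n]}D(H^n\times M),
\]
the limit being taken along pullbacks. This depends only on the quotient stack. For a Lie group acting on a manifold, its bounded part is the category of \cite{BL}. Every $f^*$ has a right adjoint $f_*$, and locally closed embeddings have the usual four functors and triangles. We use two general facts, which follow from \cite[\S7.3]{Lu}.

\begin{itemize}
\item[(S1)] For a compact manifold $\cF$ one has $D(M\times\cF)=D(M)\otimes D(\cF)$. Hence for a locally trivial bundle $\pi$ with fibre $\cF$, the functor $\pi^*$ has a left adjoint $\pi_\sharp$, and both $\pi_*$ and $\pi_\sharp$ commute with arbitrary base change. For a bundle of complex manifolds, $\pi_\sharp=\pi_*[\dim_\bR\cF]$.
\item[(S2)] Pullback along a locally trivial bundle with contractible fibre is fully faithful. If the fibre is $\bC$, it is an equivalence on locally constant objects. Applying full faithfulness to the terms of the limit, we get $D((H'\ltimes H'')\bs M)=D(H'\bs M)$ whenever $H''$ is contractible and acts trivially.
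\end{itemize}

Since orbit maps have local sections, the quotient of an orbit is the classifying stack of a stabilizer. Let $\Loc(X_a)$ and $\Loc(Y_a)$ be the categories of equivariant objects on these orbits whose stalk has finite dimensional total cohomology. They are generated by local systems and closed under retracts. Thus $D_c$ consists of the objects which are supported on a finite closed union of orbits and have finite dimensional stalks.

We write $\pi$ for each of the projections
\[
\hB\bs X\to\hP_J\bs X,\qquad T_c\bs Z\to U_J\bs Z,\qquad B\bs Y\to P_J\bs Y,
\]
and we put $\Upsilon=\Upsilon_\emptyset$. The three projections are $\cF_J$-bundles, and the middle one is the base change of the other two along $p$ and $q$. By (S1), $p^*$ commutes with $\pi^*$ and $\pi_*$, and $q^*$ commutes with $\pi^*$ and $\pi_\sharp$. Passing to right adjoints in the latter statement, we obtain isomorphisms
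\begin{equation}\label{commute}
\Upsilon\pi^*\cong\pi^*\Upsilon_J,\qquad\Upsilon_J\pi_*\cong\pi_*\Upsilon,
\end{equation}
compatible with the adjunction $(\pi^*,\pi_*)$. The same argument applies to any inclusion $J\subset J'$. It also shows that $\pi^*$ commutes with $j_{a*}$.

For $v\in a$, base change shows that
\begin{equation}\label{push}
\pi_*i_{v!}\Loc(X_v)\subset i_{a!}\Loc(X_a).
\end{equation}
Indeed, the stalk on $X_a$ is the compactly supported cohomology of a piece of $\cF_J$ with locally constant coefficients. By Proposition \ref{p:para}, a piece is open and closed in the inverse image of a cell. So it is semialgebraic, and this cohomology is finite dimensional. It follows that $\pi^*$, $\pi_*$ and $\pi_\sharp$ preserve $D_c$.

\subsection{Intertwining functors}
For a $\bP^1$-bundle $\pi$, put $\sH=\fib(\pi^*\pi_*\to\mathrm{id})$. This functor is an equivalence, with inverse $\mathrm{cone}(\mathrm{id}\to\pi^*\pi_\sharp)$.

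To see this, note that by (S1) it suffices to treat the bundle $\bP^1\to\mathrm{pt}$. There the two functors are the classical Radon transforms. Their kernels are the $!$-extension of $\bC$ and the $*$-extension of $\bC[2]$ from the complement of the diagonal. At a point $(x,y)$ with $x\neq y$, the stalk of either composite kernel is the cohomology of a cylinder with compact supports at exactly one end, which vanishes. On the diagonal the composite kernel is $\bC$.

By (S1), $\sH$ commutes with pullback along any map of bases. Being an equivalence, it then commutes with the adjoints of such pullbacks. In particular it commutes with pushforward, and with extension by zero from locally closed substacks of the base. Let $\sH_s$ be the functor for $J=\{s\}$. We conclude that $\sH_s$ is an autoequivalence of $D_c(\hB\bs X)$, and that
\begin{equation}\label{hecke}
\Upsilon\sH_s\cong\sH_s\Upsilon.
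\end{equation}

\begin{lem}\label{l:cross}
Let $s$ be a complex descent of $v$. There are equivalences $e:\Loc(X_{v'})\to\Loc(X_v)$ and $e':\Loc(Y_{v'})\to\Loc(Y_v)$, identifying local systems, such that
\[
\sH_s\,i_{v'!}\cong i_{v!}\,e,\qquad \sH_s\,j_{v'*}\cong j_{v*}\,e'[-2].
\]
\end{lem}
\begin{proof}
We may work over the parabolic orbit with labels $\{v,v'\}$. By Lemma \ref{l:rank1}(ii), on either side $\pi$ is then a $\bP^1$-bundle with a closed section $\kappa$, whose open complement $\lambda$ has fibre $\bC$. On $X$ the section is $X_{v'}$, and on $Y$ it is $Y_v$. By (S2), pullback identifies $\Loc$ of the base with $\Loc$ of each of the two Borel orbits. This defines $e$ and $e'$. For $\cM$ in $\Loc$ of the base, we have $\pi_*\kappa_*\cM=\cM$ and $\pi_*\lambda_*\lambda^*\pi^*\cM=\cM$. Therefore
\begin{align*}
\sH_s\kappa_*\cM&=\fib(\pi^*\cM\to\kappa_*\cM)=\lambda_!\lambda^*\pi^*\cM,\\
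\sH_s\lambda_*\lambda^*\pi^*\cM&=\fib(\pi^*\cM\to\lambda_*\lambda^*\pi^*\cM)=\kappa_*\kappa^!\pi^*\cM=\kappa_*\cM[-2].\qedhere
\end{align*}
\end{proof}

\subsection{The Borel case}
\begin{prop}\label{p:borel}
Theorem \ref{main3} holds for $J=\emptyset$.
\end{prop}
\begin{proof}
\emph{Step 1: Levi subgroups.} Let $v$ have no complex descent. Let $X_a$ be the closed orbit and $Y_a$ the open orbit of Proposition \ref{p:levi}, and write $\cF$ for the flag manifold of the Levi subgroup appearing there. By that proposition and (S2),
\[
D(\hB\bs X_a)=D(\cF/K),\qquad D(B\bs Y_a)=D(\cF/R),\qquad p^{-1}(\hB\bs X_a)=\cF/K_c .
\]
Pullback commutes with pushforward along a closed embedding, and $q$ maps $\cF/K_c$ into $B\bs Y_a$. Hence
\begin{equation}\label{levi}
\Upsilon\, i_{a*}\cong j_{a*}\Upsilon^L,
\end{equation}
where $\Upsilon^L$ is the equivalence of Theorem \ref{classical}(iii).

\emph{Step 2: standard objects.} We prove the last assertion of Theorem \ref{main3} by induction on $\ell(v)$. If $v$ has no complex descent, it follows from \eqref{levi}. If $s$ is a complex descent, every local system on $X_v$ has the form $e\cL$ for a local system $\cL$ on $X_{v'}$. By \eqref{hecke} and Lemma \ref{l:cross},
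\[
\Upsilon i_{v!}e\cL\cong\sH_s\Upsilon i_{v'!}\cL\cong\sH_sj_{v'*}\cL'[-d_{v'}]\cong j_{v*}e'\cL'[-d_{v'}-2].
\]
Thus $\Upsilon$ maps $D_c$ to $D_*$, and its image contains the generators of $D_*$.

\emph{Step 3: full faithfulness.} Let $\mathcal E$ be the class of $F'\in D_c$ such that the map of complexes
\begin{equation}\label{ff}
\Hom(F,F')\to\Hom(\Upsilon F,\Upsilon F')
\end{equation}
is an isomorphism for all $F\in D_c$. This class is closed under shifts and cones. By \eqref{hecke} it is stable under each autoequivalence $\sH_s$. By Lemma \ref{l:cross} and induction on length, it therefore suffices to show that $\mathcal E$ contains every $F'$ supported on a closed set $X_a$ as in Step 1.

It is enough to test \eqref{ff} on $F=i_{w!}\cL$. If $w\in a$, use \eqref{levi} and the full faithfulness of $i_{a*}$, $j_{a*}$ and $\Upsilon^L$. If $w\notin a$, the left side vanishes because $i_a^*F=0$. The right side vanishes as well. Indeed, $\Upsilon F'$ is a $*$-extension from the open set $Y_a$, while by Step 2 the object $\Upsilon F$ is a $*$-extension from $Y_w$, which is disjoint from $Y_a$.

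So $\Upsilon$ is fully faithful, and by Step 2 it is an equivalence.
\end{proof}

\subsection{The parabolic case}
\begin{proof}[Proof of Theorem \ref{main3}]
On either side, $\pi$ is pulled back from the universal $\cF_J$-bundle over the classifying stack of $L_J$. The Euler class of the relative tangent bundle has integral $|W_J|\neq0$ on the fibres, so the map $\bC\to\pi_*\bC$ splits. By the projection formula, every object $F$ is a retract of $\pi_*\pi^*F$. In particular $\pi^*$ is conservative.

By \eqref{commute} and Proposition \ref{p:borel}, $\Upsilon_J$ induces an isomorphism on $\Hom(F,\pi_*F')$ for all $F\in D_c(\hP_J\bs X)$ and $F'\in D_c(\hB\bs X)$. Passing to retracts, $\Upsilon_J$ is fully faithful on $D_c$.

Let $\cL$ be a local system on $X_a$. The object $\pi^*i_{a!}\cL$ is an iterated extension of the objects $i_{v!}(\cL|_{X_v})$ with $v\in a$. So $\pi^*\Upsilon_Ji_{a!}\cL$ is an iterated extension of the objects $j_{v*}(\cL|_{X_v})'[-d_v]$. In particular it is the $*$-extension of its restriction to $Y_a$. Since $\pi^*$ is conservative and commutes with $j_{a*}$, we get $\Upsilon_Ji_{a!}\cL=j_{a*}\cM$ for some $\cM$.

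Let $v$ be a minimal element of $a$. The objects with other labels restrict to zero on $Y_v$, so $\cM|_{Y_v}=(\cL|_{X_v})'[-d_v]$. Hence $\cL'=\cM[d_v]$ is a local system, and we put $d_a=d_v$.

It remains to show that every local system $\cL'$ on $Y_a$ arises in this way. By (G3), the stabilizer in $P_J$ of a point of $C_v$ is a Lie group $H$. Thus $B\bs Y_a=\cF_J/H$, and the Borel orbits correspond to submanifolds of $\cF_J$. The $!$-restrictions of $\pi^*\cL'$ to them are therefore shifted local systems. It follows that $\pi^*j_{a*}\cL'$ is an iterated extension of objects of $j_{w*}\Loc(Y_w)$ with $w\in a$.

By Proposition \ref{p:borel}, $\pi^*j_{a*}\cL'=\Upsilon F$, where $F$ is an iterated extension of objects of $i_{w!}\Loc(X_w)$ with $w\in a$. Then $j_{a*}\cL'$ is a retract of $\Upsilon_J\pi_*F$, and $\pi_*F\in i_{a!}\Loc(X_a)$ by \eqref{push}. Since $\Upsilon_J$ is fully faithful and $\Loc(X_a)$ is idempotent complete, we have
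\[
j_{a*}\cL'[-d_a]=\Upsilon_Ji_{a!}\cL\qquad\text{for some }\cL\in\Loc(X_a).
\]
The functor $\cL\mapsto\cL'$ is fully faithful and takes local systems to local systems, so $\cL$ is concentrated in degree zero. Hence $\Upsilon_J$ is essentially surjective, and the theorem is proved.
\end{proof}

\section{Examples}\label{s:ex}
\subsection{The group case}
Let $\cG=\cG_1\times\cG_1$, let $\theta$ exchange the factors, and let $c=1$. Then $X$ and $Y$ are copies of $\widehat{\cG}_1$ and $\cG_1$. For $J=\emptyset$ the orbits are the Bruhat cells and the Birkhoff cells. Theorem \ref{main1} is the usual statement about Schubert cells and opposite Schubert cells. The functor $\Upsilon$ sends the $!$-extension from a Bruhat cell to a shift of the $*$-extension from the opposite cell; compare \cite{Y}.

\subsection{Real and twistor lines}
In the setting of \cite{CY3}, Theorem \ref{main1} says that specialization of $G_\bR$-bundles on the real or twistor line is opposite to the closure order on the loop symmetric space. This remains true with any parahoric level structure at the conjugate pair of points $0,\infty$. The recursion in Proposition \ref{p:order} computes the order from the closure orders of finite dimensional Levi subgroups.

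\subsection{Almost split forms}
In case (L), let $\eta_0$ be a conjugation of $G$ which preserves $T$ and commutes with $\eta_{c,0}$. Put $\theta_0=\eta_0\eta_{c,0}$, and take
\[
\theta(\gamma)(t)=\eta_0(\gamma(\bar t)),\qquad\text{so that}\qquad\eta(\gamma)(t)=\theta_0(\gamma(t^{-1})).
\]
Then $\hG^\theta=G_\bR(\bR(\!(t)\!))$. Theorem \ref{main2} matches its orbits on the complex affine flag varieties with those of the complex group
\[
\{\gamma\in G[t,t^{-1}]\mid\gamma(t)=\theta_0(\gamma(t^{-1}))\}.
\]

For $G_\bR=\GL_n(\bR)$ and $c=1$, Hilbert's Theorem 90 gives $X=\GL_n(\bC(\!(t)\!))/\GL_n(\bR(\!(t)\!))$ as a set, while $Y=\{\gamma\mid\gamma(t)={}^t\gamma(t^{-1})\}$. So the $\GL_n(\bR(\!(t)\!))$-orbits on $\bC[\![t]\!]$-lattices in $\bC(\!(t)\!)^n$ correspond to rank $n$ bundles $\mathcal V$ on $\bP^1$ with a perfect symmetric pairing between $\mathcal V$ and its pullback under $t\mapsto t^{-1}$. The correspondence reverses closure relations, and Theorem \ref{main3} lifts it to sheaves.

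\end{document}
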